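\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\En}{\mathcal E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\vr}{v_{\rm rot}}
\newcommand{\Var}{\operatorname{Var}}

\title{Supercurrent peaks of the 1D Bose gas\\ at arbitrary interaction strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the thermal distribution of the total momentum of $N\to\infty$
bosons on a rotating ring, for any fixed strength of the contact repulsion and
uniformly in the temperature. The results are proved from the many-body
Hamiltonian. Supercurrent peaks disappear at the scale
$k_BT\sim\hbar\rho c\,N^{-1/3}$, where $\rho$ is the density and $c$ the exact
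sound velocity, and we obtain the whole crossover. We also find the depth of
the troughs between the peaks. It undergoes a sharp transition at a temperature
of order $N^{-1/2}$, below which it is set by a single dark soliton and is not
given by a theory of phonons. The proofs rest on the convexity of the Bethe
energy as a function of the quantum numbers.

\medskip\noindent{\bf R\'esum\'e.}
Nous \'etablissons la loi de l'impulsion totale d'un gaz de Bose sur un grand
anneau, pour toute r\'epulsion de contact et \`a toute temp\'erature. Les pics
de super-courant s'effacent pour $T\sim N^{-1/3}$, et la profondeur des creux
pr\'esente une transition pour $T\sim N^{-1/2}$.

\medskip\noindent{\it Keywords:} superfluidity; Lieb--Liniger gas; persistent
currents; large deviations
\end{abstract}

\section{Introduction}

Up to which temperature are the currents in a ring of 1D bosons quantized?

Carusotto and Castin \cite{CC} proposed to read the answer from the equilibrium
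distribution $p(P)$ of the total momentum. For weak interactions they found
separated peaks, one per winding number, when $T_v\ll T\ll T_v/f$. Here
$k_BT_v=2\pi^2\hbar^2\rho/mL$, $L$ is the circumference, and $f$ is the normal
fraction within one winding sector. The conventional superfluid fraction is
negligible in this range. Their calculation uses either a classical field
model, or the assumption that the quantum state is a mixture of Bogoliubov
valleys.

At stronger coupling one usually relies on Luttinger liquid theory
\cite{Haldane}. Summing over winding sectors gives the superfluid fraction as a
theta function \cite{PS}, which agrees with Monte Carlo data in the scaling
regime $T\propto1/L$ \cite{DMA}. Current distributions on lattice rings have
also been simulated \cite{Roscilde}. The Yang--Yang thermodynamics \cite{YY} is
rigorous \cite{DLP}, but it gives the free energy only up to $o(N)$, which is
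too coarse to see the peaks. We know of no derivation of the peaks from the
quantum Hamiltonian.

In this paper we give such a derivation, for every coupling.
Theorem~\ref{th:peaks} determines the periodic structure of $p(P)$ with an
error that vanishes uniformly in $T$. It shows that the criterion of \cite{CC},
with the exact sound velocity, is both necessary and sufficient.
Theorem~\ref{th:troughs} gives the exponentially small probabilities between
the peaks, where the Gaussian form of \cite{CC} can fail. The regimes are listed
in table~\ref{tab}. We also show that the theta function of Luttinger liquid
theory is an exact upper bound on the superfluid fraction.

\begin{table}[htb]
\centering
\begin{tabular}{lll}
\hline
Temperature & Shape of $p(P)$ & Depth of the troughs set by\\
\hline
$N^{-1}\ll T\ll N^{-1/2}$ & separated peaks & one dark soliton\\
$T\sim N^{-1/2}$ & separated peaks & soliton and phonons (transition)\\
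$N^{-1/2}\ll T\ll N^{-1/3}$ & separated peaks & phonons\\
$T\sim N^{-1/3}$ & overlapping peaks & phonons\\
$T\gg N^{-1/3}$ & one Gaussian & \\
\hline
\end{tabular}
\caption{Regimes for $N\to\infty$ at fixed density and coupling.}
\label{tab}
\end{table}

\section{General considerations}

\subsection{Model and notation}

We take $\hbar=m=k_B=\rho=1$, so that the ring has length $N$ and
$T_v=2\pi^2/N$. The $N$ bosons have the Hamiltonian
\begin{equation}
H=-\frac12\sum_i\partial_{x_i}^2+g\sum_{i<l}\delta(x_i-x_l),
\qquad 0<g<\infty,
\end{equation}
and their state is proportional to $e^{-(H-\vr P)/T}$. The total momentum $P$
takes values in $(2\pi/N)\Z$. We set
\begin{equation}
J=NT,\qquad \sigma^2=\frac{\pi NT^3}{3c^3},
\end{equation}
where $c=c(g)$ is the sound velocity, defined precisely in
Lemma~\ref{lem:limit}.

In all limits $N\to\infty$ with $g$ fixed, while $T$ may depend on $N$. The
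letters $b$ and $C$ denote positive constants that may change from line to
line. They depend only on $g$ unless stated otherwise. For two probability
laws, $\|\mu-\nu\|=\frac12\sum|\mu-\nu|$ is the total variation distance.

\subsection{Envelope and comb}

A boost by the velocity $2\pi/N$ adds $2\pi$ to $P$ and leaves $H-P^2/2N$
unchanged. This observation goes back to Bloch \cite{Bloch}. It gives the exact
factorization
\begin{equation}\label{factor}
p(P)\propto e^{-(P-N\vr)^2/2J}\,W(P),\qquad
W(P)\propto{\rm Tr}_P\,e^{-(H-P^2/2N)/T},
\end{equation}
where the trace runs over the states of momentum $P$. We call $W$ the
\emph{comb}. It is $2\pi$-periodic, even by time reversal, and independent of
$\vr$. We normalize it as a probability law over one period and denote its
harmonics by
\begin{equation}
V_s=\sum_{P\bmod2\pi}W(P)\cos sP,\qquad s\in\Z .
\end{equation}
By Poisson summation, the law of $P$ modulo $2\pi$ is proportional to
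\begin{equation}\label{theta}
W(P)\,\Theta_J(P-N\vr),\qquad \Theta_J(x)=\sum_{s\in\Z}e^{-s^2J/2}e^{isx}.
\end{equation}
For $J\ge1$ the function $\Theta_J$ lies between two positive numerical
constants. In that range, changing $W$ by $\delta$ in total variation changes
$p$ by at most $C\delta$, for every $\vr$.

\subsection{A bound on the superfluid fraction}

The conventional superfluid fraction is $f_s=1-\av{P^2}/J$, evaluated at
$\vr=0$. Up to a factor independent of $\vr$, the partition function is
$e^{N\vr^2/2T}$ times the sum of (\ref{theta}) over one period. Two derivatives
with respect to $\vr$ give
\begin{equation}\label{fs}
f_s=-J\,\frac{\sum_PW(P)\Theta_J''(P)}{\sum_PW(P)\Theta_J(P)}
=J\,\frac{\sum_ss^2V_se^{-s^2J/2}}{\sum_sV_se^{-s^2J/2}}.
\end{equation}
Setting all $V_s=1$ gives $F(J)=-J\Theta_J''(0)/\Theta_J(0)$, which is the
Luttinger liquid prediction \cite{DMA}.

\begin{proposition}\label{prop}
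For all $N$ and $T$ one has $f_s\le F(NT)$. This holds for any
translation-invariant interaction potential with a finite partition function.
\end{proposition}

\begin{proof}
With $z_r=e^{-(r-1/2)J}$, the Jacobi triple product gives
\[
\frac{\Theta_J(x)}{\Theta_J(0)}
=\prod_{r\ge1}\Big[1-\frac{2z_r(1-\cos x)}{(1+z_r)^2}\Big].
\]
Each factor is positive and nondecreasing in $J$. Since
$\partial_J\Theta_J=\Theta_J''/2$, it follows that
$-J\Theta_J''(x)\le F(J)\Theta_J(x)$. Insert this in (\ref{fs}).
\end{proof}

\section{From the Bethe spectrum to independent modes}

We use the exact solution \cite{LL,YY} and its completeness \cite{Dorlas}. An
eigenbasis of $H$ and $P$ is labelled by the sequences $I_1>\dots>I_N$ in
$\Z+\frac{N+1}2$. With $y_i=2\pi I_i/N$, the eigenvalues are
$E=\frac12\sum_ik_i^2$ and $P=\sum_ik_i=\sum_iy_i$, where
\begin{equation}\label{bethe}
k_i+\frac1N\sum_l\theta(k_i-k_l)=y_i,\qquad\theta(k)=2\arctan(k/g).
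\end{equation}

\subsection{Convexity of the energy}

Let $K(k)=\theta'(k)=2g/(g^2+k^2)$ and $a=1+2/g$. The Jacobian of the map
$k\mapsto y$ is the symmetric matrix $A=1+\Lambda$, where
\[
(\Lambda\xi)_i=\frac1N\sum_lK(k_i-k_l)(\xi_i-\xi_l).
\]
Since $0<K\le2/g$, we have $1\le A\le a$. The map is therefore the gradient of
a uniformly convex function, and is a diffeomorphism of $\R^N$. This defines a
smooth symmetric function $E(y)$ on all of $\R^N$. Its gradient is
$v=A^{-1}k$, the vector of finite-size effective velocities \cite{Borsi}.

\begin{lemma}\label{lem:convex}
For every $N$ and every $y\in\R^N$,
\begin{equation}\label{hess}
a^{-2}\le{\rm Hess}\,E(y)\le a+1 .
\end{equation}
Moreover $a^{-2}\le(v_i-v_l)/(y_i-y_l)\le a+1$ whenever $y_i\ne y_l$.
\end{lemma}

The first step of the proof is the monotonicity of the effective velocity. In
the thermodynamic setting this is due to Doyon, Yoshimura and Caux \cite{DYC}.
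We prove the finite-$N$ version that we need.

\begin{proof}
Fix $k$. For $0\le t\le1$ let $v^t=(1+t\Lambda)^{-1}k$, and define $\phi_t(x)$
by the linear equation
\[
\phi_t(x)+\frac tN\sum_lK(x-k_l)\,[\phi_t(x)-v^t_l]=x .
\]
Then $\phi_t(k_i)=v_i^t$, and
\[
\Big[1+\frac tN\sum_lK(x-k_l)\Big]\phi_t'(x)
=1-\frac tN\sum_lK'(x-k_l)\,[\phi_t(x)-\phi_t(k_l)] .
\]
Let $m(t)$ be the minimum of $\phi_t'$ on $[\min_ik_i,\max_ik_i]$. If
$m(t)\ge0$, every term of the last sum is nonpositive on this interval, because
$xK'(x)\le0$. In that case $m(t)\ge1/a$. The continuous function $m$ thus
avoids $[0,1/a)$, and $m(0)=1$, so $m(1)\ge1/a$. Consequently
\begin{equation}\label{sign}
(v_i-v_l)\,K'(k_i-k_l)\le0 .
\end{equation}

Now differentiate (\ref{bethe}) twice along a straight line of direction $\xi$
in $y$ space. We get $\dot k=A^{-1}\xi$ and
$(A\ddot k)_i=-N^{-1}\sum_lK'(k_i-k_l)(\dot k_i-\dot k_l)^2$. Since
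$k\cdot\ddot k=v\cdot A\ddot k$ and $K'$ is odd,
\begin{equation}\label{second}
\ddot E=|\dot k|^2-\frac1N\sum_{i<l}(v_i-v_l)K'(k_i-k_l)(\dot k_i-\dot k_l)^2 .
\end{equation}
By (\ref{sign}), $\ddot E\ge|\dot k|^2\ge a^{-2}|\xi|^2$.

For the upper bound, note that $|\zeta|_\infty\le|A\zeta|_\infty$ for every
vector $\zeta$, as one sees at a component of largest modulus. As
$A(v-k)=-\Lambda k$ and $|xK(x)|\le1$, this gives $|v_i-k_i|\le1$. Using
$|xK'(x)|\le2K(x)$ and $|K'|\le K/g$, we find
$|(v_i-v_l)K'(k_i-k_l)|\le(a+1)K(k_i-k_l)$. Hence (\ref{second}) yields
\[
\ddot E\le(a+1)\,\dot k\cdot A\dot k=(a+1)\,\xi\cdot A^{-1}\xi\le(a+1)|\xi|^2 .
\]

Finally, let $y'$ be $y$ with the components $i$ and $l$ exchanged. By symmetry,
$[v(y)-v(y')]\cdot(y-y')=2(v_i-v_l)(y_i-y_l)$, while
$|y-y'|^2=2(y_i-y_l)^2$. The last claim follows from (\ref{hess}).
\end{proof}

\subsection{Occupation numbers}

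Let $n_j=I_j-I_{j+1}-1$, for $1\le j<N$, be the number of vacancies between
consecutive quantum numbers. These are arbitrary nonnegative integers. Together
with $w=I_N+\frac{N-1}2\in\Z$ they label the eigenstates, and
\begin{equation}\label{coord}
P=2\pi w+\frac{2\pi}N\sum_jjn_j,\qquad
y-\frac PN{\bf 1}=\frac{2\pi}N\sum_j(n_j+1)\,e_j .
\end{equation}
Here ${\bf 1}=(1,\dots,1)$, and $(e_j)_i$ equals $1-j/N$ for $i\le j$ and
$-j/N$ otherwise. One has $e_i\cdot e_j=i(N-j)/N$ for $i\le j$.

A common shift of the $y_i$ shifts all the $k_i$ by the same amount. Therefore
$E=P^2/2N+\En(n)$, where $\En(n)$ is the value of $E$ at the centred vector in
(\ref{coord}). By Lemma~\ref{lem:convex}, $\En$ is a convex function of the
real variables $n_j$.

From now on the mode label $j$ is taken modulo $N$ and represented in
$(-N/2,N/2]$, and we write $q_j=2\pi j/N$. By parity, $\En$ is invariant under
$n_j\leftrightarrow n_{-j}$. The comb is exactly
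\begin{equation}\label{comb}
W(P)=\mu(X\equiv P\bmod2\pi),\qquad X=\sum_jq_jn_j,\qquad
\mu(n)\propto e^{-\En(n)/T}.
\end{equation}

The slope of $\En$ is $\partial_j\En=(2\pi/N)\,e_j\cdot v$. In the original
labels, $e_j\cdot v=N^{-1}\sum_{i\le j<l}(v_i-v_l)$. Lemma~\ref{lem:convex}
compares this with the same sum for $y$, so that for all real $n\ge0$
\begin{equation}\label{slope}
a^{-2}\le
\frac{\partial_j\En(n)}{(2\pi/N)^2\sum_i(e_i\cdot e_j)(n_i+1)}\le a+1 .
\end{equation}
Since $0\le e_i\cdot e_j\le|j|$ and $\sum_ie_i\cdot e_j\ge N|j|/4$, we get
\begin{equation}\label{slope2}
b\,|q_j|\le\partial_j\En(n)\le C\,|q_j|\,Y(n),\qquad Y(n)=1+\frac1N\sum_in_i .
\end{equation}
When vacancies are dilute the slopes converge, as shown in
appendix~\ref{app:limit}.

\begin{lemma}\label{lem:limit}
There is an even, continuous, $2\pi$-periodic function $\varepsilon$ such that
$\partial_j\En(n)/\varepsilon(q_j)\to1$, uniformly in $j$, whenever
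$N\to\infty$, $n\ge0$ and $Y(n)\to1$. It satisfies $\varepsilon(0)=0$. On
$[0,2\pi]$ its derivative is Lipschitz, with
$a^{-2}\le-\varepsilon''\le a+1$ almost everywhere. We set
$c=\varepsilon'(0^+)$.
\end{lemma}

The function $\varepsilon$ is Lieb's type II dispersion relation, and $c$ is
the sound velocity \cite{Lieb}. At weak coupling this branch is the dark
soliton \cite{IT}, with $c\simeq\sqrt g$ and $\varepsilon(\pi)\simeq4c/3$. We
keep the name ``soliton'' for all $g$. As $\varepsilon(q)$ is a concave
nondecreasing function of the distance from $q$ to $2\pi\Z$, it obeys
\begin{equation}\label{subadd}
\varepsilon(q+q')\le\varepsilon(q)+\varepsilon(q'),\qquad
\varepsilon(q)\le c|q| .
\end{equation}

\subsection{Comparison with independent modes}

By \emph{independent modes of energies $\omega_j$} we mean the law
$\nu(n)\propto\exp(-\sum_j\omega_jn_j/T)$. Under this law
\begin{equation}\label{geom}
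\av{n_j}=\frac1{e^{\omega_j/T}-1},\quad
\Var n_j=\frac1{4\sinh^2(\omega_j/2T)},\quad
\big|\av{e^{itn_j}}\big|^{-2}=1+\frac{\sin^2(t/2)}{\sinh^2(\omega_j/2T)} .
\end{equation}
Such laws are a standard tool for random partitions \cite{Fristedt}. We choose
the $\omega_j$ by the usual mean-field variational principle. Convexity then
controls the error, as it does for continuous log-concave measures in
\cite{LMY}.

\begin{lemma}\label{lem:mf}
Let $B$ be a set of modes. Fix the $n_j$ with $j\notin B$, and let $\mu_B$ be
the conditional law of the others. There is a real vector $\bar n\ge0$, equal to
$n$ outside $B$, such that the law $\nu$ of independent modes of energies
$\omega_j=\partial_j\En(\bar n)$, $j\in B$, has means $\bar n_j$. It satisfies
\begin{equation}\label{sandwich}
e^{-Q(n)/T}\,\nu(n)\le\mu_B(n)\le e^{\Delta}\,\nu(n)\quad\text{for all }n,
\qquad\|\mu_B-\nu\|\le\Delta,
\end{equation}
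where
\begin{equation}\label{Q}
Q(n)=\frac{2\pi^2(a+1)}{N^2}\Big|\sum_{j\in B}(n_j-\bar n_j)e_j\Big|^2,\qquad
\Delta=\frac{\av Q_\nu}T\le\frac C{N^2T}\sum_{j\in B}\frac{|j|}{\sinh^2(b|j|/J)} .
\end{equation}
\end{lemma}

\begin{proof}
The function $\En(n)-T\sum_{j\in B}[(1+n_j)\ln(1+n_j)-n_j\ln n_j]$ is strictly
convex on $[0,\infty)^B$. By (\ref{slope2}) it tends to infinity at infinity,
and its slope is $-\infty$ at $n_j=0$. It therefore has a unique minimizer
$\bar n$, which is interior. Stationarity reads $\omega_j=T\ln(1+1/\bar n_j)$,
that is $\av{n_j}_\nu=\bar n_j$.

Put $R(n)=\En(n)-\En(\bar n)-\sum_{j\in B}\omega_j(n_j-\bar n_j)$. By
(\ref{hess}) and (\ref{coord}), $0\le R\le Q$. We have
$\mu_B=\nu\,e^{-R/T}/\av{e^{-R/T}}_\nu$, and the denominator lies in
$[e^{-\Delta},1]$ by Jensen's inequality. This proves the pointwise bounds,
which imply $\|\mu_B-\nu\|\le1-e^{-\Delta}\le\Delta$. The estimate of $\Delta$
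follows from independence, $|e_j|^2\le|j|$, (\ref{slope2}) and (\ref{geom}).
\end{proof}

In sections \ref{sec:peaks} and \ref{sec:troughs}, $B$ is the set of all modes.
Uniqueness of $\bar n$ then gives $\omega_j=\omega_{-j}$. Summing the bounds
over $j$ shows that both $\Delta$ and $Y(\bar n)-1$ are at most $CT\ln(2+J)$.
With Lemma~\ref{lem:limit}, we conclude that
\begin{equation}\label{low}
\Delta\to0\quad\text{and}\quad
\max_j\Big|\frac{\omega_j}{\varepsilon(q_j)}-1\Big|\to0
\qquad\text{if }T\le N^{-1/10}.
\end{equation}

\section{Distribution of the total momentum I: the peaks}\label{sec:peaks}

\subsection{The limiting law}

Let $W_0$ be the law modulo $2\pi$ of the momentum $\sum_jq_jn_j$ of free
phonons, that is, of independent modes $j\in\Z\setminus\{0\}$ of energies
$c|q_j|$.

\begin{theorem}\label{th:peaks}
Fix any $g>0$ and let $N\to\infty$.

\noindent{\rm(i)} $\sup_{T>0}\|W-W_0\|\to0$.

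\noindent{\rm(ii)} If $NT\to\infty$, the total variation distance between $p$
and the law on $(2\pi/N)\Z$ proportional to
\begin{equation}\label{main}
\exp\Big[-\frac{(P-N\vr)^2}{2NT}\Big]\,
\sum_{w\in\Z}\exp\Big[-\frac{(P-2\pi w)^2}{2\sigma^2}\Big]
\end{equation}
tends to zero, uniformly in $\vr$.

\noindent{\rm(iii)} For each fixed $s$,
$\sup_{T>0}|V_s-e^{-s^2\sigma^2/2}|\to0$.
\end{theorem}

The proof uses a local limit theorem, established in appendix~\ref{app:llt}.
Let $X_+$ and $X_-$ be the contributions of $j>0$ and $j<0$ to $X$, and let
$h=2\pi/(N\sigma)$.

\begin{lemma}\label{lem:llt}
Let $J\to\infty$, and consider independent modes of energies at least $b|q_j|$.
Assume that, for each fixed $D$, the modes $0<|j|\le DJ$ are eventually all
present and have energies $c|q_j|(1+o(1))$, uniformly. Then
$\Var X/\sigma^2\to1$, $\ \sup_x{\rm Prob}(X_\pm=x)\le Ch$, and
\[
{\rm Prob}(X=x)=\frac h{\sqrt{2\pi}}\Big[e^{-(x-\av X)^2/2\sigma^2}+o(1)\Big]
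\quad\text{uniformly in }x\in(2\pi/N)\Z .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:peaks}]
It suffices to treat an arbitrary sequence of temperatures. Passing to
subsequences leaves three cases.

\emph{$J$ has a finite limit.} By (\ref{sandwich}) and (\ref{low}) we may
replace $\mu$ by $\nu$. For each fixed $j$, the parameters $e^{-\omega_j/T}$
and $e^{-c|q_j|/T}$ have the same limit. Both are at most $e^{-b|j|/J}$, which
is summable uniformly along the sequence. The sum over $j$ of the distances
between the one-mode laws therefore tends to zero, and (i) follows. Also
$X\to0$ in probability and $\sigma\to0$, which gives (iii).

\emph{$J\to\infty$ and $T\le N^{-1/10}$.} Again we replace $\mu$ by $\nu$.
Lemma~\ref{lem:llt} applies to $\nu$ and to the free phonons. Both means of $X$
vanish by symmetry, except for the contribution $O(e^{-b/T})=o(\sigma)$ of the
mode $j=N/2$. For fixed $D$, the window $|x|\le D\sigma$ contains $O(1/h)$
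points, and at each of them both laws are within $o(h)$ of the same Gaussian.
The mass outside is $O(D^{-2})$ by Chebyshev's inequality. Both laws of $X$ are
thus at distance $o(1)$ from the centred lattice Gaussian of width $\sigma$.
Reducing modulo $2\pi$, we find that $W$ and $W_0$ are at distance $o(1)$ from
\[
W_G(P)\propto\sum_we^{-(P-2\pi w)^2/2\sigma^2}.
\]

\emph{$T\ge N^{-1/10}$.} Appendix~\ref{app:high} shows that $W$ and $W_0$
approach the uniform law. So does $W_G$, because $\sigma\to\infty$.

In the last two cases (i) follows at once, and (ii) follows from the remark
after (\ref{theta}). Since $N\sigma\to\infty$, Poisson summation shows that the
$s$-th harmonic of $W_G$ is $e^{-s^2\sigma^2/2}+o(1)$. This gives (iii).
\end{proof}

\subsection{Physical consequences}

In ordinary units, the first harmonic of the comb is
\begin{equation}
V_1=\exp\Big[-\frac\pi6\,N\Big(\frac{k_BT}{\hbar\rho c}\Big)^3\Big]+o(1).
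\end{equation}
For $T\gg T_v$ there are three possibilities.
\begin{itemize}
\item If $NT^3\to0$, the momentum concentrates near the multiples of
$2\pi\hbar\rho$. Rotation changes the weights of these peaks, while their
limiting positions stay fixed.
\item If $NT^3$ has a finite positive limit, the peaks overlap, with the profile
(\ref{main}).
\item If $NT^3\to\infty$, $p$ approaches the Gaussian of a normal gas in total
variation. No modulation of finite contrast remains, even on the scale of
individual eigenvalues of $P$.
\end{itemize}
We have $\sigma^2=fNT$, where $f=\pi T^2/3c^3$ is the normal fraction carried by
phonons. The window $T_v\ll T\ll T_v/f$ of \cite{CC} is therefore the exact one
at every coupling.

The same harmonic measures the gap in Proposition~\ref{prop}. For each
$\eta>0$,
\begin{equation}
\sup_{T\ge\eta T_v}\Big|\frac{f_s}{F(NT)}-e^{-\sigma^2/2}\Big|\to0 .
\end{equation}
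For bounded $J$, this follows from (\ref{fs}) and (iii) by dominated
convergence. For $J\to\infty$, (\ref{fs}) and $|V_s|\le1$ give
$f_s/F=V_1+o(1)$. This justifies the correction obtained by inserting a phonon
depletion in the formulas of \cite{PS,CC}.

\section{Distribution of the total momentum II: the troughs}
\label{sec:troughs}

\subsection{Free energy at fixed momentum}

When $NT^3\to0$ the troughs have vanishing probability, so
Theorem~\ref{th:peaks} does not give their depth. The relevant quantity is
$T\ln[W(0)/W(P)]$, the free energy cost of holding the momentum at $P$, apart
from the envelope. For $\tau\ge0$ define
\begin{equation}
\psi(u)=\frac\pi{6c}\,\frac{u^2}{c^2-u^2},\qquad
\Phi_\tau(x)=\sup_{|u|<c}\,[ux-\tau\psi(u)],
\end{equation}
\begin{equation}\label{U}
U_\tau(P)=\min_{x\in\R}\,[\varepsilon(P-x)+\Phi_\tau(x)] .
\end{equation}
In (\ref{U}) the phonons carry the momentum $x$, and a single soliton carries
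the rest. Since $\Phi_0(x)=c|x|$, (\ref{subadd}) gives $U_0=\varepsilon$.

\begin{theorem}\label{th:troughs}
Fix any $g>0$ and let $N\to\infty$. The following limits are uniform in
$P\in(2\pi/N)\Z$ with $|P|\le\pi$.

\noindent{\rm(i)} If $NT^2\to\tau\in[0,\infty)$, then
$T\ln[W(0)/W(P)]-U_\tau(P)\to0$.

\noindent{\rm(ii)} If $NT^2\to\infty$ and $NT^3\to0$, then
$\sigma^2\ln[W(0)/W(P)]-P^2/2\to0$.
\end{theorem}

In both cases (\ref{low}) holds. The proofs use a tilted law $\nu_u$, obtained
from $\nu$ by replacing $\omega_j$ with $\omega_j-uq_j$ for some or all of the
modes. If the tilted energies are at least $b|q_j|$, then
\begin{equation}\label{Qu}
\av Q_u\le C\,[\,T^2\ln(2+J)+u^2NT^3\,].
\end{equation}
The first term comes from the variances, as in (\ref{Q}). For the second, note
that $|\av{n_j}_u-\bar n_j|\le C|u|(|j|/J)\sinh^{-2}(b|j|/J)$ and
$|e_j|\le|j|^{1/2}$. The mean of $\sum_j(n_j-\bar n_j)e_j$ therefore has norm at
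most $C|u|J^{3/2}$. The bound (\ref{Qu}) also holds for the forms $Q_\pm$ in
which only the modes with $\pm j>0$ are kept.

\begin{proof}[Proof of {\rm(i)}]
Since $U_\tau(0)=0$, it suffices to show that $-T\ln W(P)-U_\tau(P)\to0$ along
any convergent sequence of momenta. We also denote the limit by $P$.

Call a mode soft if $|q_j|\le\sqrt T$, and hard otherwise. Let $X_{\rm s}$ be
the momentum of the soft modes. Their energies are $c|q_j|(1+o(1))$. For fixed
$|u|<c$,
\begin{equation}\label{mgf}
T\ln\av{e^{uX_{\rm s}/T}}_\nu
=T\sum_{\rm soft}\ln\frac{1-e^{-\omega_j/T}}{1-e^{-(\omega_j-uq_j)/T}}
\to\frac{\pi\tau}{12}\Big[\frac1{c-u}+\frac1{c+u}-\frac2c\Big]=\tau\psi(u).
\end{equation}
Indeed the summands are bounded in modulus by $Ce^{-b|j|/J}$, with constants
depending on $u$. For $\tau=0$ the whole expression is then $O(NT^2)$. For
$\tau>0$ it is a Riemann sum, evaluated with
$\int_0^\infty\ln(1-e^{-x})\,dx=-\pi^2/6$.

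\emph{Upper bound on $W$.} Fix $0<\eta<1$ and let
$E_{\rm h}=\sum_{\rm hard}\omega_jn_j$. If $X\equiv P$, then (\ref{subadd}) and
(\ref{low}) give $E_{\rm h}\ge(1-\eta)\varepsilon(P-X_{\rm s})$ for large $N$.
By (\ref{sandwich}) and independence,
\[
W(P)\le e^\Delta\,\av{e^{(1-\eta)E_{\rm h}/T}}_\nu\,
\av{e^{-(1-\eta)^2\varepsilon(P-X_{\rm s})/T}}_\nu .
\]
The first average is at most $(1-e^{-\eta b/\sqrt T})^{-N}$, which tends to $1$
because $T=O(N^{-1/2})$. For the second, (\ref{mgf}) and the exponential Markov
inequality give $\nu(\pm X_{\rm s}\ge x)\le e^{-[\Phi_\tau(x)-o(1)]/T}$ for
each $x\ge0$. Divide the range of $X_{\rm s}$ into finitely many short
intervals and two distant half-lines. The functions $\varepsilon$ and
$\Phi_\tau$ are Lipschitz, and $\Phi_\tau$ tends to infinity with $|x|$. Hence
\[
\limsup T\ln W(P)\le-\min_x\,[(1-\eta)^2\varepsilon(P-x)+\Phi_\tau(x)] .
\]
Now let $\eta\to0$.

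\emph{Lower bound on $W$.} Let $x$ attain the minimum in (\ref{U}), and choose
$|u|<c$ with $\tau\psi'(u)=x$. For $\tau=0$ take $x=u=0$. Tilt the soft modes
only. The functions of $u$ in (\ref{mgf}) are convex, so their derivatives
converge and $\av{X_{\rm s}}_u\to x$. The variance of $X_{\rm s}$ is $O(NT^3)$.
Let $\Omega$ be the set of configurations with all hard modes empty,
$|X_{\rm s}-x|\le\eta$ and $Q\le\eta$. By the preceding estimates and
(\ref{Qu}), $\nu_u(\Omega)\to1$.

To each $n\in\Omega$ add one quantum in the mode with
$q_j\equiv P-X_{\rm s}\bmod2\pi$. Add nothing if this residue is zero. The
resulting configuration $n'$ has $X\equiv P$, and the map $n\mapsto n'$ is at
most $N$-to-one. Moreover
\[
Q(n')\le2\eta+C/N,\qquad
\nu(n')\ge\nu(n)\,e^{-[\varepsilon(P-x)+c\eta+o(1)]/T}.
\]
We now use (\ref{sandwich}), (\ref{mgf}) and
$\nu(n)=\nu_u(n)\,e^{-uX_{\rm s}/T}\av{e^{uX_{\rm s}/T}}_\nu$. They give
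\[
W(P)\ge\frac{\nu_u(\Omega)}N
\exp\Big\{-\frac{\varepsilon(P-x)+ux-\tau\psi(u)+C\eta+o(1)}T\Big\}.
\]
Here $ux-\tau\psi(u)=\Phi_\tau(x)$ and $T\ln N\to0$. Letting $\eta\to0$
completes the proof.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
Tilt all the modes, with $u=\lambda T/\sigma^2$ and $|\lambda|\le2\pi$. Then
$u=O(1/NT^2)\to0$, so Lemma~\ref{lem:llt} applies to $\nu_u$ uniformly in
$\lambda$. Integrating $\Var_uX=\sigma^2(1+o(1))$ once and twice from $u=0$
gives
\[
\av X_u=\lambda+o(1),\qquad
\ln\av{e^{\lambda X/\sigma^2}}_\nu=\frac{\lambda^2/2+o(1)}{\sigma^2}.
\]
Thus every configuration with $X=x$ satisfies
\begin{equation}\label{tilt}
\nu(n)=\nu_u(n)\,e^{-[\lambda x-\lambda^2/2+o(1)]/\sigma^2},
\end{equation}
with an error term independent of $n$.

For the upper bound we use $\nu_u(X=x)\le Ch$. Take $\lambda=P$ for $x=P$. The
other $x\equiv P$ have $|x|\ge\pi$, and for them take
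$\lambda=\pi\,{\rm sign}\,x$. Summing a geometric series and using
(\ref{sandwich}), we get $W(P)\le Ch\,e^{-[P^2/2+o(1)]/\sigma^2}$.

For the lower bound, choose $\lambda=P+o(1)$ so that $\av X_u=P$ exactly. Then
$\nu_u(X=P)\ge bh$. By (\ref{Qu}), $\av{Q_\pm}_u=o(T)$. Since $Q_\pm$ and
$X_\pm$ are independent of $X_\mp$,
\[
\nu_u(Q_\pm>T,\ X=P)\le\nu_u(Q_\pm>T)\,\sup_x\nu_u(X_\mp=x)=o(h).
\]
As $Q\le2Q_++2Q_-$, it follows that $\nu_u(Q\le4T,\ X=P)\ge bh$. Equations
(\ref{sandwich}) and (\ref{tilt}) then give
$W(P)\ge bh\,e^{-[P^2/2+o(1)]/\sigma^2}$. The factor $h$ cancels in
$W(0)/W(P)$, and the constants are negligible because $\sigma\to0$.
\end{proof}

\subsection{A transition in the barrier between supercurrents}

Halfway between two peaks, the free energy barrier is $U_\tau(\pi)$. The
minimum in (\ref{U}) may then be restricted to $0\le x\le\pi$. Put
$c'=\varepsilon(\pi)/\pi$. By strict concavity, $c'<c$.

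For small $\tau$ the minimum is at $x=0$. To see this, let
$d(x)=\varepsilon(\pi)-\varepsilon(\pi-x)$. By Lemma~\ref{lem:limit},
$d(x)\le c'x$ and $d(x)\le(a+1)x^2/2$. Fix $\alpha$ with $1<\alpha<c/c'$, and
take $u=\alpha d(x)/x$ in the definition of $\Phi_\tau$. Then
\[
\Phi_\tau(x)\ge\alpha d(x)-C\tau\,d(x)^2/x^2\ge(\alpha-C\tau)\,d(x)\ge d(x)
\]
once $\tau$ is small enough.

For large $\tau$ the minimum is at $x=\pi$. Indeed $\psi'(u)\ge\pi u/3c^3$ for
$u\ge0$, so the slope of $\Phi_\tau$ on $[0,\pi]$ is at most $3c^3/\tau$, while
$\varepsilon(\pi-x)\ge c'(\pi-x)$.

Since $U_\tau(\pi)$ is continuous and nonincreasing in $\tau$, and tends to
zero, there is a critical value $0<\tau_c<\infty$ such that
\begin{equation}
\begin{aligned}
U_\tau(\pi)&=\varepsilon(\pi)&&\text{for }\tau\le\tau_c,\\
U_\tau(\pi)&<\varepsilon(\pi)&&\text{for }\tau>\tau_c,\\
U_\tau(\pi)&=\Phi_\tau(\pi)&&\text{for }\tau\ge3c^3/c' .
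\end{aligned}
\end{equation}
The barrier is therefore not analytic at $NT^2=\tau_c$. Below this point it
equals the energy of a soliton at rest, the counterpart of the
Langer--Ambegaokar barrier \cite{LA}. Far above, it behaves as
$3\pi c^3/2\tau=T\pi^2/2\sigma^2$, which matches
Theorem~\ref{th:troughs}(ii).

Gaussian peaks, extrapolated into the troughs, would give $3\pi c^3/2\tau$ for
all $\tau$, and this diverges as $\tau\to0$. Free phonons treated without the
Gaussian approximation give $\Phi_\tau(\pi)$, which tends to $\pi c$. This
exceeds the true limit $\varepsilon(\pi)$ at every coupling, by a factor
$3\pi/4$ at weak coupling.

\section{Conclusions}

We have derived the supercurrent peaks of a 1D Bose ring from its Hamiltonian,
for every repulsive coupling. They appear at $T\sim N^{-1}$ and merge at
$T\sim N^{-1/3}$. Their shape depends on the interaction only through the sound
velocity. The troughs contain more information: for $T\ll N^{-1/2}$ they trace
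the whole type II dispersion relation, and at $T\sim N^{-1/2}$ the barrier
between supercurrents has a sharp transition.

Our estimates are not uniform as $g\to0$. They do not cover the joint limit
$g\to0$, $N\to\infty$ that leads to the classical field crossover of \cite{CC}.
The results are static, so the barrier is a free energy and we make no claim
about decay rates. Integrability is used in both theorems, though not in
Proposition~\ref{prop}. Whether the theorems extend to other short-range
repulsions remains open.

\appendix

\section{Large-$N$ limit of the mode energies}\label{app:limit}

We prove Lemma~\ref{lem:limit}. Identify a vector of $\R^N$ with the step
function on $(0,2\pi]$ that equals its $i$-th component on
$(2\pi(i-1)/N,2\pi i/N]$. The equations for $k$ and $v$ then no longer contain
$N$:
\begin{align}
k(q)+\int_0^{2\pi}\frac{dq'}{2\pi}\,\theta\big(k(q)-k(q')\big)&=y(q),
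\label{ck}\\
v(q)+\int_0^{2\pi}\frac{dq'}{2\pi}\,K\big(k(q)-k(q')\big)\,[v(q)-v(q')]&=k(q).
\label{cv}
\end{align}
Suppose that a step function $d$ satisfies
$d(q)+\int\kappa(q,q')[d(q)-d(q')]\,dq'=r(q)$ with $\kappa\ge0$. Evaluating at
a point where $|d|$ is largest gives $|d|_\infty\le|r|_\infty$.

Take two solutions $(y,k,v)$ and $(\tilde y,\tilde k,\tilde v)$, possibly with
different $N$. Subtract their equations, using the mean value theorem for
$\theta$ in (\ref{ck}). The bound just stated gives
\[
|k-\tilde k|_\infty\le|y-\tilde y|_\infty,\qquad
|v-\tilde v|_\infty\le\big(1+4|K'|_\infty|\tilde v|_\infty\big)\,
|k-\tilde k|_\infty ,
\]
and likewise $|\tilde v|_\infty\le|\tilde k|_\infty\le|\tilde y|_\infty$.

The centred vector in (\ref{coord}) differs from the function $\pi-q$ by at
most $\pi/N+2\pi(Y-1)$. When $N\to\infty$ and $Y\to1$, the functions $k$ and
$v$ are therefore uniformly Cauchy. Their limits $k_\infty$ and $v_\infty$ do
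not depend on the sequence. By Lemma~\ref{lem:convex}, the difference quotients
of $-v_\infty$ lie in $[a^{-2},a+1]$. By parity at $n=0$,
$v_\infty(2\pi-q)=-v_\infty(q)$. Define
$\varepsilon(q)=\int_0^qv_\infty$ on $[0,2\pi]$ and extend it periodically. It
has the stated properties, and $\varepsilon(q)\ge b|q|$ for $|q|\le\pi$.

For a centred vector, $\sum_iv_i=\sum_ik_i=0$. Hence
$\partial_j\En=\int_0^{q_j}v$ for $j>0$, and
$\partial_j\En=-\int_{2\pi+q_j}^{2\pi}v$ for $j<0$. In both cases
$|\partial_j\En-\varepsilon(q_j)|\le|q_j|\,|v-v_\infty|_\infty$, which proves
the lemma.

To identify $\varepsilon$, use $k=k_\infty(q)$ as the variable and write
$dq=-2\pi\varrho(k)\,dk$. Equation (\ref{ck}) becomes the ground state equation
$2\pi\varrho=1+K*\varrho$ of \cite{LL}, with the convolution taken over the
Fermi interval. Equation (\ref{cv}) says that $\chi=2\pi\varrho v_\infty$
solves $\chi=k+K*\chi/2\pi$, the equation for the derivative of the dressed
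energy. Thus $\varepsilon(q)$ is the energy of a hole of momentum $q$.

\section{Local limit theorem for independent modes}\label{app:llt}

We prove Lemma~\ref{lem:llt}. By (\ref{geom}) and dominated convergence,
\[
\Var X=(1+o(1))\,\frac N\pi\int_0^\infty\frac{q^2\,dq}{4\sinh^2(cq/2T)}
=(1+o(1))\,\sigma^2 .
\]
The fourth central moment of $n_j$ is $\Var n_j+9(\Var n_j)^2$. The fourth
central moments of the $q_jn_j$ therefore sum to $O(NT^5)=O(\sigma^4/J)$. By
Lyapunov's theorem, $(X-\av X)/\sigma$ converges to the standard Gaussian.

Let $\varphi_\pm(t)$ be the characteristic functions of the integers
$NX_\pm/2\pi$, and let $M=\lfloor J\rfloor$. The modes $|j|\le M$ have energies
at most $CT$, so (\ref{geom}) gives
\begin{equation}\label{arc}
|\varphi_\pm(t)|\le\exp\Big[-b\sum_{j=1}^M\sin^2(jt/2)\Big]
\le e^{-b\min(J^3t^2,\,J)},\qquad|t|\le\pi .
\end{equation}
For $|t|\le\pi/M$, the second inequality follows from
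$|\sin(jt/2)|\ge j|t|/\pi$. For $\pi/M\le|t|\le\pi$, the Dirichlet kernel gives
$\sum_{j=1}^M\cos jt\le\pi/(2|t|)\le M/2$, so the sum in (\ref{arc}) is at
least $M/4$.

Since $h$ is a constant multiple of $J^{-3/2}$, Fourier inversion and
(\ref{arc}) give $\sup_x{\rm Prob}(X_\pm=x)\le Ch$. In the inversion integral
for $X$, put $t=hz$. On $|z|\le D$ we use the central limit theorem. By
(\ref{arc}), the rest of the $z$ integral is at most
$\int_{|z|>D}e^{-bz^2}dz+CJ^{3/2}e^{-bJ}$. Letting $J\to\infty$ and then
$D\to\infty$ proves the local limit, uniformly in $x$.

\section{Absence of peaks for $T\ge N^{-1/10}$}\label{app:high}

\emph{Number of vacancies.} Let $\delta_j$ denote one quantum in mode $j$.
From $\ln x\le x-1$ we get
\[
\frac1T\av{n_j[\En(n)-\En(n-\delta_j)]}_\mu
\le\sum_{n:\,n_j\ge1}n_j\,[\mu(n-\delta_j)-\mu(n)]=1 .
\]
For $0<j\le i\le N/2$ one has $e_i\cdot e_j\ge j/2$. Convexity and
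(\ref{slope}) then give
$\En(n)-\En(n-\delta_j)\ge bjN^{-2}\sum_{i\ge j}n_i$ whenever $n_j\ge1$. Hence
$\av{n_j\sum_{i\ge j}n_i}_\mu\le CN^2T/j$. Summing over $j>0$ gives
$\av{(\sum_{j>0}n_j)^2}_\mu\le CN^2T\ln N$. By parity, at any temperature,
\begin{equation}\label{Y}
\av Y_\mu\le1+C\sqrt{T\ln N}.
\end{equation}

\emph{The range $T\ge N^{1/10}$.} By (\ref{slope2}), the conditional law of
$n_1$ given the other modes is decreasing. Shifting $n_1$ by one therefore
changes $\mu$ by exactly $\mu(n_1=0)$ in total variation. Averaging $W$ over
$N$ consecutive shifts gives the uniform law. The distance from $W$ to this law
is thus at most
\[
N\mu(n_1=0)=N\av{1-e^{-[\En(n+\delta_1)-\En(n)]/T}}_\mu\le C\av Y_\mu/T .
\]
This tends to zero by (\ref{Y}).

\emph{The range $N^{-1/10}\le T\le N^{1/10}$.} Put
$\ell=\lfloor\sqrt{N/8}\rfloor$, $r=\lfloor N^{1/4}\rfloor$ and
$B=\{\ell+1,\dots,\ell+2r\}$. Condition on the modes outside $B$ and apply
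Lemma~\ref{lem:mf}. Both $\Delta$ and $N^{-1}\sum_{j\in B}\bar n_j$ are at most
$CTr/\ell\to0$, for every value of the other modes. By (\ref{Y}) and Markov's
inequality, $Y(\bar n)\le(1+T)\ln N$ with probability tending to one. On this
event, (\ref{slope2}) gives for large $N$
\begin{equation}\label{small}
\sinh(\omega_j/2T)\le N^{1/9}\,\ell/N,\qquad j\in B .
\end{equation}

Let $s$ be an integer with $1\le|s|\le N/2$. Of any two consecutive $j\in B$,
at least one satisfies $|\sin(\pi js/N)|\ge2\ell/N$. If $|s|\le N/(4\ell)$,
this holds for both, because $\pi\ell/N\le\pi j|s|/N\le\pi/2$. Otherwise the
two moduli add up to at least $|\sin(\pi s/N)|\ge1/(2\ell)\ge4\ell/N$.

By (\ref{geom}) and (\ref{small}), it follows that
\[
\sum_{1\le|s|\le N/2}\big|\av{e^{isX}}_\nu\big|^2\le N\,(1+4N^{-2/9})^{-r}\to0,
\]
since $1/4>2/9$. By Parseval's identity and the Cauchy--Schwarz inequality, the
law of $X$ modulo $2\pi$ under $\nu$ approaches the uniform law. Using
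(\ref{sandwich}) and averaging over the conditioning gives the same result for
$W$.

Finally, the free phonon energies satisfy (\ref{small}) for all
$T\ge N^{-1/10}$. The same Fourier estimate therefore applies to $W_0$ in both
ranges.

\end{document}
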